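\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mult}{\operatorname{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\DJac}{\mathbb{D}\!\operatorname{Jac}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[Modified double Poisson brackets on free algebras]{Modified double Poisson brackets on free algebras and quasi-Poisson structures}
\author{Claude}
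\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The axioms of S.~Arthamonov's modified double Poisson brackets involve all elements of an algebra. M.~Fairon showed that they follow from certain identities on generators, which define mixed double Poisson algebras. We replace these by a more general finite system of identities, which is sufficient on every algebra and also necessary on free algebras. We then prove that every modified double Poisson bracket of degree at most two on a free algebra is a double Poisson bracket or a multiple of a double quasi-Poisson bracket, up to a term annihilated by multiplication. This fails in degree three. As applications, we classify the torus-invariant brackets on any number of generators, and we determine all possible weights of mixed double Poisson algebras.
\end{abstract}

\maketitle

\section{Introduction}

A double Poisson or double quasi-Poisson bracket on an associative algebra $A$, in the sense of Van den Bergh \cite{VdB}, makes each representation space $\Rep(A,N)$ Poisson or quasi-Poisson. Less is needed to obtain a Poisson bracket on the quotient $\Rep(A,N)/\!/\GL_N(\K)$: an $H_0$-Poisson structure of Crawley-Boevey \cite{CB} is enough. Between these notions lie Arthamonov's \emph{modified double Poisson brackets} \cite{Art15,Art17} (cf.\ Definition~\ref{Def:M}). They are biderivations $B:A\otimes A\to A\otimes A$, so they are determined by their values on generators. Their two remaining axioms, however, cannot simply be tested on generators.

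Goncharov and Gubarev \cite{GG} found a finite list of sufficient conditions, which Fairon extended as follows. Let $A=\K\langle v_1,\dots,v_d\rangle$. The pair $(A,B)$ is a \emph{mixed double Poisson algebra of weight} $(\lambda_1,\dots,\lambda_d)\in\K^d$ if, for all $i,j,k$ and with $u=B(v_i,v_k)$,
\begin{align}
B(v_i,v_j)+B(v_j,v_i)^\circ&=\tfrac{\lambda_i+\lambda_j}{2}(v_i\otimes v_j-v_j\otimes v_i)+\tfrac{\lambda_i-\lambda_j}{2}(1\otimes v_iv_j-v_jv_i\otimes1),\label{Eq:F1}\\
\DJac_B(v_i,v_j,v_k)&=-\tfrac{\lambda_i+\lambda_j}{2}\,u'\otimes v_j\otimes u''+\tfrac{\lambda_i-\lambda_j}{2}\,u'\otimes1\otimes v_ju''.\label{Eq:F2}
\end{align}
Here $\DJac_B$ is the double Jacobiator \eqref{Eq:DJac}. The main theorem of \cite{F25} states that $B$ is then a modified double Poisson bracket. This completed the proof of a conjecture from \cite{Art17}. But the conditions are not necessary, and Fairon reports four further candidates of Arthamonov to which they do not apply \cite[\S A.1]{F25}.

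Our first result is a criterion that covers every case on a free algebra. For $a\in A$ and a double derivation $\theta:A\to A\otimes A$, put
\begin{gather*}
\Delta_a(p\otimes q)=pa\otimes q-p\otimes aq,\qquad G_\theta(a,b)=\Delta_a\theta(b),\\
\Delta_a^{12}=\Delta_a\otimes\id,\qquad \Delta_a^{23}=\id\otimes\Delta_a .
\end{gather*}

\begin{thmA}\label{Thm:1}
Let $B$ be a biderivation of an algebra $A$ generated by $v_1,\dots,v_d$. Suppose that there are a double derivation $\theta$ and elements $U_{jk},W_{ik}\in A^{\otimes3}$ such that, for all $i,j,k$ and with $u=B(v_i,v_k)$,
\begin{align}
B(v_i,v_j)+B(v_j,v_i)^\circ&=G_\theta(v_i,v_j)+G_\theta(v_j,v_i)^\circ,\label{Eq:S}\\
\DJac_B(v_i,v_j,v_k)&=-u'\otimes\theta(v_j)''\otimes\theta(v_j)'u''+\Delta^{12}_{v_i}U_{jk}+\Delta^{23}_{v_j}W_{ik}.\label{Eq:J}
\end{align}
Then $B$ is a modified double Poisson bracket. Conversely, if $A=\K\langle v_1,\dots,v_d\rangle$, then such $\theta,U_{jk},W_{ik}$ exist for every modified double Poisson bracket on $A$.
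\end{thmA}

Fairon's theorem is the special case
\begin{equation}\label{Eq:Fdata}
\theta(v_i)=\tfrac{\lambda_i}{2}(v_i\otimes1+1\otimes v_i),\qquad U_{jk}=0,\qquad W_{ik}=-\tfrac{\lambda_i}{2}\,u'\otimes1\otimes u''.
\end{equation}
On a free algebra nothing has to be guessed, since the existence of these data is decided by a terminating rewriting procedure (Remark~\ref{Rem:alg}).

The biderivation $G_\theta$ is annihilated by the multiplication of $A$, and \eqref{Eq:S} says that $B-G_\theta$ is a double bracket in Van den Bergh's sense. It is natural to ask whether this double bracket can always be chosen Poisson or quasi-Poisson, up to a scalar. For instance, the Kontsevich system, which motivated Arthamonov's definition, also has a double quasi-Poisson description; see \cite{Art18,AF}. Our second result gives the exact range of degrees in which the answer is positive. This range contains the quadratic brackets classified in \cite{F25} and all brackets obtained from the $\lambda$-double Lie algebras of \cite{GG} in finite dimension.

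\begin{thmA}\label{Thm:2}
Let $A=\K\langle v_1,\dots,v_d\rangle$ with $d\ge2$.
\begin{enumerate}
\item A biderivation $B$ of degree at most $2$ is a modified double Poisson bracket if and only if $B=P+G_\theta$, where $\theta$ is a double derivation of degree at most $1$, and $P$ is a double Poisson bracket or a scalar multiple of a double quasi-Poisson bracket. The pair $(P,\theta)$ is unique.
\item There is a modified double Poisson bracket of degree $3$ on $A$ whose associated bracket $A\otimes A\to A$ does not come from any double Poisson bracket, nor from any multiple of a double quasi-Poisson bracket.
\end{enumerate}
\end{thmA}
\begin{proof}
The first part is proved in \S\ref{ss:quad}, and the second is Proposition~\ref{Pr:cubic}.
\end{proof}

Finally, we treat two classification questions raised in \cite{F25}. The torus $(\K^\times)^d$ acts on the free algebra by rescaling the generators.

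\begin{thmA}\label{Thm:3}
Let $A=\K\langle v_1,\dots,v_d\rangle$ with $d\ge2$.
\begin{enumerate}
\item Up to scalars, there are exactly $(2d)!/2$ nonzero torus-invariant modified double Poisson brackets on $A$ with $B(v_i,v_i)=0$ for all $i$. They are indexed by the total orders on $2d$ symbols, up to reversal.
\item A mixed double Poisson algebra structure of weight $(\lambda_1,\dots,\lambda_d)$ exists on $A$ if and only if $\lambda_1^2=\dots=\lambda_d^2$.
\end{enumerate}
\end{thmA}
\begin{proof}
These are Corollary~\ref{Cor:orders} and Proposition~\ref{Pr:weights}.
\end{proof}

For $d=2$, the first part gives $12$ brackets, which is the number in Arthamonov's conjectural classification (see Remark~\ref{Rem:12}). The second part makes no assumption on the degree, and it answers Problems 1(a) and 1(c) of \cite{F25} in the negative.

\subsection*{Layout}
In \S\ref{S:NC} we recall the definitions and study the ideal generated by Van den Bergh's gauge element. The two axioms are analysed in \S\ref{S:Skew} and \S\ref{S:Jac}, which proves Theorem~\ref{Thm:1}. Localisation is discussed in \S\ref{S:Loc}, and Theorem~\ref{Thm:2} is proved in \S\ref{S:Low}. The appendix contains the classification results.

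\subsection*{Notation}
The field $\K$ is algebraically closed of characteristic zero, and algebras are associative and unital. We write $u=u'\otimes u''$ and $u^\circ=u''\otimes u'$ for $u\in A^{\otimes2}$, suppressing sums, and similarly in $A^{\otimes3}$. We put $\tau(p\otimes q\otimes r)=r\otimes p\otimes q$, and $\mult$ multiplies all tensor factors. Elements of $A$ multiply tensors through the outer bimodule structure, so $aub=au'\otimes u''b$. The length of a word $a$ is $|a|$. The \emph{degree} of an operation on a free algebra is the largest total degree of its values on generators.

\section{Noncommutative Poisson geometry}\label{S:NC}

\subsection{The brackets of Van den Bergh and Arthamonov}

A \emph{double derivation} is a derivation $A\to A\otimes A$ for the outer bimodule structure. A \emph{biderivation} is a linear map $B:A\otimes A\to A\otimes A$ such that each $B_a=B(a,-)$ is a double derivation and
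\[
B(ab,c)=(1\otimes a)B(b,c)+B(a,c)(b\otimes1).
\]
Its \emph{associated bracket} is $\{-,-\}=\mult\circ B$. The map $B^{\op}(a,b)=B(b,a)^\circ$ is again a biderivation, and $B$ is a \emph{double bracket} if $B^\op=-B$. Each $G_\theta$ is a biderivation, and
\begin{equation}\label{Eq:mG}
\mult G_\theta(a,b)=0,\qquad \mult G_\theta^{\op}(a,b)=[\theta(a)''\theta(a)',b].
\end{equation}

For double derivations $\delta,\epsilon$, put $\delta\diamond\epsilon=(\delta\otimes\id)\epsilon-(\id\otimes\epsilon)\delta$. For $u\in A^{\otimes2}$, put $B(u,c)_L=B(u',c)'\otimes u''\otimes B(u',c)''$. The \emph{double Jacobiator} is
\begin{equation}\label{Eq:DJac}
\DJac_B(a,b,c)=(B_a\diamond B_b)(c)-B(B(a,b),c)_L .
\end{equation}
For a double bracket $P$, the map $T=\DJac_P$ is Van den Bergh's triple bracket \cite[Rem.~2.2]{DSKV}:
\begin{equation}\label{Eq:cyc}
T(a,b,c)=(P_a\otimes\id)P(b,c)+\tau(P_b\otimes\id)P(c,a)+\tau^2(P_c\otimes\id)P(a,b).
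\end{equation}
Here a \emph{triple bracket} is a map $A^{\otimes3}\to A^{\otimes 3}$ which is a derivation in its last argument and satisfies $T(a,b,c)=\tau T(b,c,a)$. By \cite[Cor.~2.4.4]{VdB}, the bracket associated with $P$ satisfies
\begin{equation}\label{Eq:VdB}
\{a,\{b,c\}\}-\{b,\{a,c\}\}-\{\{a,b\},c\}=\mult T(a,b,c)-\mult T(b,a,c).
\end{equation}
Put $\Omega(a,b,c)=\Delta_a^{12}\Delta_b^{23}(c\otimes1\otimes1-1\otimes1\otimes c)$. A double bracket $P$ is \emph{Poisson} if $\DJac_P=0$, and \emph{quasi-Poisson} if $\DJac_P=\frac14\Omega$. Thus the brackets $P$ in Theorem~\ref{Thm:2} are those with $\DJac_P\in\K\Omega$.

\begin{defn}[\cite{Art15,Art17}]\label{Def:M}
A biderivation is a \emph{modified double Poisson bracket} if its associated bracket satisfies, for all $a,b,c\in A$,
\begin{gather}
\{a,b\}+\{b,a\}\in[A,A],\label{Eq:Skew}\\
\{a,\{b,c\}\}-\{b,\{a,c\}\}=\{\{a,b\},c\}.\label{Eq:Jac}
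\end{gather}
\end{defn}

A double bracket always satisfies \eqref{Eq:Skew}.

\subsection{Polyvector fields}

Unless stated otherwise, from now on $A=\K\langle v_1,\dots,v_d\rangle$ with $d\ge2$. Let $D=\K\langle v_1,\dots,v_d,\partial_1,\dots,\partial_d\rangle$, with the $\partial_i$ odd, and let $D_n$ be spanned by the words with $n$ letters of the form $\partial_i$. The \emph{degree} of a word counts only the letters $v_i$. We identify $D_1$ with the space of double derivations through $(a\partial_ib)(v_j)=\delta_{ij}\,b\otimes a$. The \emph{gauge element}
\[
E=\sum_i(\partial_iv_i-v_i\partial_i)
\]
is the double derivation $a\mapsto a\otimes1-1\otimes a$. Let $\tr:D\to D_\natural$ be the quotient by graded commutators; note that $\tr(E^2)=0$. For double derivations $\delta_i$, put
\begin{align*}
[\delta_1|\delta_2](a,b)&=\delta_2(b)'\delta_1(a)''\otimes\delta_1(a)'\delta_2(b)'',\\
[\delta_1|\delta_2|\delta_3](a,b,c)&=\delta_3(c)'\delta_1(a)''\otimes\delta_1(a)'\delta_2(b)''\otimes\delta_2(b)'\delta_3(c)''.
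\end{align*}
We use the following results of Van den Bergh \cite[\S\S3.2, 3.3, 4.1, 4.2]{VdB}.
\begin{itemize}
\item[(V1)] The spaces $D_{\natural,2}$ and $D_{\natural,3}$ are identified with the spaces of double and triple brackets by $\tr(\delta_1\delta_2)=[\delta_1|\delta_2]-[\delta_2|\delta_1]$ and
\[
\tr(\delta_1\delta_2\delta_3)=[\delta_1|\delta_2|\delta_3]+[\delta_2|\delta_3|\delta_1]+[\delta_3|\delta_1|\delta_2].
\]
\item[(V2)] The Schouten bracket $\{-,-\}_S$ on $D_\natural$ is symmetric on $D_{\natural,2}$. For $P\in D_{\natural,2}$, one has $\DJac_P=\frac12\{P,P\}_S$, and $\{P,\{P,P\}_S\}_S=0$ by the graded Jacobi identity.
\item[(V3)] For $P\in D_{\natural,2}$, the map $\{P,-\}_S$ is induced by an odd derivation $\dd_P$ of $D$. It is linear in $P$, it maps $D_n$ to $D_{n+1}$, and $\dd_PE=0$.
\end{itemize}
In particular, $\tr(E^3)=3[E|E|E]=3\Omega$, and $\tr(EY)=G_Y^\op-G_Y$ for $Y\in D_1$.

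A biderivation $B$ and a triple bracket $T$ are determined by the elements
\[
\widehat B_k=\sum_iB(v_i,v_k)'\partial_iB(v_i,v_k)''\in D_1,\qquad
\widehat T_k=\sum_{i,j}T_{ijk}'\partial_iT_{ijk}''\partial_jT_{ijk}'''\in D_2,
\]
where $T_{ijk}=T(v_i,v_j,v_k)$. Under (V1), these are instances of an operation $Q\mapsto\widehat Q_k$ defined on all of $D_\natural$: for each occurrence of $\partial_k$ in a cyclic word, rotate it to the last position with the Koszul sign and erase it, then sum over the occurrences.

For a word $f$, let $\nabla_if=\sum_{f=pv_iq}qp$ be the cyclic derivative. It extends linearly to $A$, vanishes on $[A,A]$, and satisfies
\begin{equation}\label{Eq:grad}
\sum_i[v_i,\nabla_if]=0.
\end{equation}
For $u\in D_1$, let $u\ev f\in A$ be obtained by replacing each $\partial_i$ by $\nabla_if$; equivalently, $u\ev f=u(f)''u(f)'$. For $u\in D_2$, define $u\ev{f,g}$ likewise, using $f$ for the first letter $\partial$ of each word and $g$ for the second. The derivation rules give
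\begin{equation}\label{Eq:eval}
\mult B(f,v_k)=\widehat B_k\ev f,\qquad \mult T(f,g,v_k)=\widehat T_k\ev{f,g}.
\end{equation}

\subsection{The gauge ideal}

Let $I=DED$, so that $\Pi=D/I$ is a preprojective algebra. By \eqref{Eq:grad}, both evaluations vanish on $I$. The subspace $\tr(I)$ and the action of polyvector fields on cyclic words appear in \cite[\S4]{AKKN}. For us the important subspace is $\tr(I^2)$.

We call a word of $D$ \emph{normal} if it has no subword $v_1\partial_1$. An element of $D$ is normal if it is a combination of normal words.

\begin{lem}\label{Lem:I}
\begin{enumerate}
\item The normal words form a basis of $\Pi$. The bimodule map $\Pi\otimes\Pi\to I/I^2$, $p\otimes q\mapsto pEq$, is bijective.
\item Let $Q\in D_{\natural,n}$ with $n\ge2$. Then $\widehat Q_k\in I$ for all $k$ if and only if $Q\in\tr(I^2)$.
\item Let $u_a\in D_2$, where $a$ runs over a finite set of words of $A$. If $\sum_a\tr(EaEu_a)$ lies in the span of $\tr(ED_1ED_1)$, then $u_a\in I$ for all $a$.
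\end{enumerate}
\end{lem}
\begin{proof}
(1) Present $D$ with an additional generator $E$ and the rewriting rule
\begin{equation}\label{Eq:rew}
v_1\partial_1\longmapsto\partial_1v_1+\sum_{l\ge2}(\partial_lv_l-v_l\partial_l)-E .
\end{equation}
The rule is decreasing for the length-lexicographic order in which $v_1$ is the largest letter, and it has no ambiguities. By the diamond lemma \cite{Ber}, the words in $v_i,\partial_i,E$ that avoid $v_1\partial_1$ form a basis of $D$. Rewriting never removes a letter $E$, so $I^n$ is spanned by the basis words with at least $n$ letters $E$. Both claims follow.

(2) If $Q=\tr(uEu'E)$, erasing one letter leaves at least one factor $E$ intact, so $\widehat Q_k\in I$. Conversely, suppose that all $\widehat Q_k$ lie in $I$. As $nQ=\sum_k\tr(\widehat Q_k\partial_k)$, we have $Q=\tr(uE)$ for some $u\in D_{n-1}$. Then $\widehat Q_2\equiv v_2u-uv_2$ modulo $I$. Let $u_0$ be the normal element congruent to $u$. The element $v_2u_0-u_0v_2$ is normal and lies in $I$, so it vanishes. Hence $u_0\in\K[v_2]\cap D_{n-1}=0$, and $u\in I$.

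(3) For $u\in D_m$ and $w\in D_n$, the operation $Q\mapsto\widehat Q_1$ sends $\tr(EuEw)$ to $\pm[v_1,uEw]\pm[v_1,wEu]$ modulo $I^2$, with signs depending only on $m,n$. Apply it to the given relation, and take the component in $A\otimes\Pi_2\subset\Pi\otimes\Pi=I/I^2$. Writing $\bar u_a$ for the class of $u_a$, we obtain
\[
\sum_av_1a\otimes\bar u_a=\sum_aa\otimes\bar u_av_1 .
\]
A longest word $a$ with $\bar u_a\ne0$ would contradict this equality.
\end{proof}

\section{Skew-symmetry}\label{S:Skew}

Voiculescu \cite{Voi} proved that \eqref{Eq:grad} characterises cyclic gradients. Here and in \S\ref{ss:prep} we prove statements of a dual nature: the identities satisfied by all cyclic gradients are consequences of \eqref{Eq:grad}.

\begin{prop}\label{Pr:skew}
A biderivation $B$ satisfies \eqref{Eq:Skew} if and only if $B+B^\op=G_\theta+G_\theta^\op$ for some double derivation $\theta$.
\end{prop}
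\begin{proof}
Put $S=B+B^\op$. Condition \eqref{Eq:Skew} says that $\mult S(f,g)\in[A,A]$ for all $f,g$, so sufficiency follows from \eqref{Eq:mG}. For necessity, we show that any biderivation $S$ with this property has the form $G_\alpha+G_\eta^\op$. If moreover $S=S^\op$, we can then take $\theta=\frac12(\alpha+\eta)$.

\emph{Reduction.} We have
\[
(\widehat{G_\alpha})_k=-\alpha(v_k)'E\alpha(v_k)'',\qquad(\widehat{G^\op_\eta})_k=\eta v_k-v_k\eta .
\]
Subtracting $G_\alpha$ therefore changes the $\widehat S_k$ by arbitrary, independent elements of $I\cap D_1$. First make $\widehat S_2$ normal. Next, by subtracting some $G_\eta^\op$, move the initial letters $v_2$ of each word of $\widehat S_2$ to the end of that word; this preserves normality. Finally make the other $\widehat S_k$ normal. We may thus assume that
\begin{equation}\label{Eq:red}
\text{all $\widehat S_k$ are normal, and no word of $\widehat S_2$ begins with $v_2$.}
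\end{equation}
We claim that then $S=0$.

\emph{Test words.} Suppose not. Call $(k,a,i,b)$ a \emph{term} if the word $a\partial_ib$ occurs in $\widehat S_k$. Choose a term with $|a|$ minimal, and among these choose one with $(k,i)=(2,1)$ if possible. Let $n$ be the degree of $S$, let $L\ge n+3$, and put
\[
w=v_1^Lv_2v_1^{L+1},\qquad z=v_2^{L+1}v_1v_2^L,\qquad f=v_iw,\qquad g=zv_k .
\]
The cyclic word $f$ contains $v_2v_1^{L+1}$ exactly once, and the cyclic word $g$ contains $v_2^{L+1}v_1$ exactly once. Modulo $[A,A]$ we have $\mult S(f,g)\equiv\sum_l\widehat S_l\ev f\,\nabla_lg$. The chosen term contributes the cyclic word $C=awbz$ to this sum, through deletion of the first letter of $f$ and the last letter of $g$. To reach a contradiction, it suffices to show that $C$ arises in no other way.

So let $C=a'w'b'z'$ as cyclic words. Here $(k',a',i',b')$ is a term, and $w'$ and $z'$ are obtained by opening the cyclic words $f$ and $g$ at deleted letters $v_{i'}$ and $v_{k'}$. Regard all these words as arcs of $C$. The arc $w'$ has the same length as $z$ and has at most two letters $v_2$, so it can meet $z$ only in the first two or the last two letters of $z$. Hence $w'$ is the arc $w$ shifted forward by an integer $s$ with $|s|\le n+2$. In the same way, $z'$ is the arc $z$ shifted forward by an integer $t$ with $|t|\le n+2$. As $C$ has length greater than $3n+4$, we get
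\begin{equation}\label{Eq:len}
|a'|=|a|+s-t .
\end{equation}

If $s\ge0$, then $w'$ begins with $v_1^{L-s}v_2v_1^{L+1}$, so the deleted letter is the $(s+1)$-th letter of $f$. Suppose that $s>0$. Then $i'=1$, and the letter of $C$ preceding $w'$ is $v_1$. By normality $a'$ is empty. Hence $a$ is empty and $t=s$, so $z'$ contains $1+s\ge2$ letters $v_1$. This forces $k=1$ and $k'=2$. But then $(k',i')=(2,1)\neq(k,i)$, contrary to our choice. Thus $s\le0$.

If $t\le0$, then $z'$ ends with $v_2^{L+1}v_1v_2^{L+t}$, so the deleted letter is the $(1-t)$-th letter of $g$ from the end. Suppose that $t<0$. Then $k'=2$, and the letter of $C$ following $z'$ is $v_2$. By \eqref{Eq:red}, $a'$ is empty. Hence $a$ is empty and $s=t$, so $w'$ contains at least two letters $v_2$. This forces $i=2$ and $i'=1$, again contrary to our choice. Thus $t\ge0$.

Now \eqref{Eq:len} and the minimality of $|a|$ give $s=t=0$. So $a'=a$ and $b'=b$, and the deleted letters are the first letter of $f$ and the last letter of $g$.
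\end{proof}

\section{Jacobi identity}\label{S:Jac}

\subsection{Preparation}\label{ss:prep}

\begin{lem}\label{Lem:one}
Let $0\ne u\in D_1$, and let $a\partial_ib$ be a word of $u$ with $|a|$ minimal. Assume that no word of $u$ begins with $av_1^s\partial_1$ for any $s\ge1$. Then $u\ev{v_iv_1^Lv_2^L}\ne0$ for all $L>\deg u$. In particular, an element of $D_1$ whose evaluations all vanish lies in $I$.
\end{lem}
\begin{proof}
Put $w=v_1^Lv_2^L$ and $f=v_iw$. The word $a\partial_ib$ contributes $awb$ to $u\ev f$. Suppose that $awb=a'w'b'$, where $a'\partial_{i'}b'$ is a word of $u$ and $w'$ is obtained by opening the cyclic word $f$ at a deleted letter $v_{i'}$. Then $a'=av_1^s$ with $0\le s<L$, and $w'$ begins with $v_1^{L-s}v_2$. Since $v_1v_2$ occurs exactly once in the cyclic word $f$, the deleted letter is the $(s+1)$-th letter of $f$. If $s>0$, then $i'=1$, which is excluded. So $s=0$, and $awb$ arises only once. For the last claim, note that a nonzero normal element satisfies the assumption.
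\end{proof}

\begin{lem}\label{Lem:two}
If $u\in D_2$ and $u\ev{f,g}=u\ev{g,f}$ for all $f,g\in A$, then $u\in I$.
\end{lem}
\begin{proof}
We may assume that $u$ is normal. Suppose that $u\neq0$. Write $u=\sum a\partial_iu_{a,i}$, with $a$ running over words of $A$ and $u_{a,i}\in D_1$ normal. Choose $u_{a,i}\ne0$ with $|a|$ minimal. By Lemma~\ref{Lem:one}, there is a word $g=v_jv_1^Mv_2^M$ with $M>|a|+1$ and $u_{a,i}\ev g\ne0$. Consider
\[
\tilde u=u\ev{-,g}-u\ev{g,-}\in D_1,
\]
where only one of the two letters $\partial$ has been replaced. The first summand is normal and contains a word $a\partial_ib$, and all its words have at least $|a|$ letters before $\partial$. Every word of the second summand has at least $M-1>|a|$ letters $v_2$ before $\partial$. So $\tilde u$ and its word $a\partial_ib$ satisfy the assumptions of Lemma~\ref{Lem:one}. This gives $f$ with $\tilde u\ev f\ne0$, a contradiction.
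\end{proof}

\begin{prop}\label{Pr:Jac}
Let $P$ be a double bracket and $T=\DJac_P$. The following are equivalent:
\begin{enumerate}
\item the associated bracket satisfies \eqref{Eq:Jac};
\item $\widehat T_k\in I$ for all $k$;
\item there are $U_{jk},W_{ik}\in A^{\otimes3}$ with $T(v_i,v_j,v_k)=\Delta^{12}_{v_i}U_{jk}+\Delta_{v_j}^{23}W_{ik}$ for all $i,j,k$;
\item $T\in\tr(I^2)$, that is, $T$ is a sum of elements $\tr(EaEX)$ with $a\in A$, $X\in D_1$.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds on any algebra generated by $v_1,\dots,v_d$.
\end{prop}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from \eqref{Eq:VdB}, \eqref{Eq:eval} and Lemma~\ref{Lem:two}. Condition (3) can be rewritten as
\[
\widehat T_k=-\sum_jU_{jk}'EU_{jk}''\partial_jU_{jk}'''-\sum_iW_{ik}'\partial_iW_{ik}''EW_{ik}''',
\]
so it is equivalent to (2). Lemma~\ref{Lem:I}(2) gives $(2)\Leftrightarrow(4)$.

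Finally, assume (3) on an arbitrary algebra. For words $f,g$ in the generators, the derivation rules still give
\[
\mult T(f,g,v_k)=\sum_{i,j}T'_{ijk}(\nabla_if)T''_{ijk}(\nabla_jg)T'''_{ijk},
\]
which vanishes by \eqref{Eq:grad}. As $\mult T(f,g,-)$ is a derivation, $\mult T=0$. Then \eqref{Eq:VdB} gives (1).
\end{proof}

It remains to compare the double Jacobiators of $B$ and $B-G_\theta$.

\begin{lem}\label{Lem:shift}
On any algebra, let $B=P+G_\theta$ with $P$ a double bracket. Then
\begin{equation}\label{Eq:shift}
\begin{aligned}
\DJac_B(a,b,c)={}&\DJac_P(a,b,c)-B(a,c)'\otimes\theta(b)^\circ B(a,c)''\\
&+\Delta_a^{12}\big((\theta\diamond B_b)(c)-B(\theta(b),c)_L\big)\\
&+\Delta_b^{23}\big((B_a\diamond\theta)(c)-\Delta_a^{12}(\theta\diamond\theta)(c)\big).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Write $G=G_\theta$, $G_a=G(a,-)$ and $\theta(c)=p\otimes q$. For a double derivation $\delta$ and $u\in A^{\otimes2}$, the Leibniz rules give
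\begin{subequations}
\begin{align}
(G_a\diamond\delta)(c)&=\Delta_a^{12}(\theta\diamond\delta)(c)+p\otimes\delta(a)q,\label{Eq:a}\\
(\delta\diamond G_b)(c)&=\Delta_b^{23}(\delta\diamond\theta)(c)+p\,\delta(b)\otimes q,\label{Eq:b}\\
G(u,c)_L&=pu\otimes q-p\otimes u^\circ q,\label{Eq:c}\\
B(\Delta_au,c)_L&=\Delta_a^{12}B(u,c)_L+B(a,c)'\otimes u^\circ B(a,c)''.\label{Eq:d}
\end{align}
\end{subequations}
We have $B_a\diamond B_b=P_a\diamond P_b+P_a\diamond G_b+G_a\diamond B_b$. So \eqref{Eq:a} and \eqref{Eq:b} yield
\begin{align*}
(B_a\diamond B_b)(c)={}&(P_a\diamond P_b)(c)+\Delta_b^{23}(P_a\diamond\theta)(c)+pP(a,b)\otimes q\\
&+\Delta_a^{12}(\theta\diamond B_b)(c)+p\otimes B(b,a)q .
\end{align*}
Likewise, \eqref{Eq:c} with $u=P(a,b)$ and \eqref{Eq:d} with $u=\theta(b)$ yield
\begin{align*}
B(B(a,b),c)_L={}&P(P(a,b),c)_L+pP(a,b)\otimes q+p\otimes P(b,a)q\\
&+\Delta_a^{12}B(\theta(b),c)_L+B(a,c)'\otimes\theta(b)^\circ B(a,c)''.
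\end{align*}
Subtract the two expressions and use $p\otimes G(b,a)q=\Delta_b^{23}(p\otimes\theta(a)q)$. The argument of $\Delta_b^{23}$ becomes $(P_a\diamond\theta)(c)+p\otimes\theta(a)q$. By \eqref{Eq:a} with $\delta=\theta$, it equals $(B_a\diamond\theta)(c)-\Delta_a^{12}(\theta\diamond\theta)(c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:1}}

Let $A$ be any algebra generated by $v_1,\dots,v_d$. A biderivation is determined by its values on generators, so \eqref{Eq:S} holds exactly when $P=B-G_\theta$ is a double bracket. In \eqref{Eq:shift}, the argument of $\Delta_a^{12}$ in the second line depends only on $(b,c)$, and the argument of $\Delta_b^{23}$ in the third line depends only on $(a,c)$. Hence, given \eqref{Eq:S}, condition \eqref{Eq:J} can be met if and only if $P$ satisfies condition (3) of Proposition~\ref{Pr:Jac}. Moreover, $B$ and $P$ have the same associated bracket by \eqref{Eq:mG}. This proves sufficiency.

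For a free algebra with $d\ge2$, necessity now follows from Propositions~\ref{Pr:skew} and~\ref{Pr:Jac}. For $d=1$, condition \eqref{Eq:Skew} gives $\mult B(v_1,v_1)=0$. So $B(v_1,v_1)$ lies in the image of $\Delta_{v_1}$, whence $B=G_\theta$ for some $\theta$, and $P=0$. \qed

\begin{rem}\label{Rem:alg}
The proofs give a decision procedure on free algebras. Reduce $B+B^\op$ to the form \eqref{Eq:red}. Then \eqref{Eq:Skew} holds if and only if the result is zero, and in that case the reduction provides $\theta$. Next compute $T=\DJac_{B-G_\theta}$ on generators. Then \eqref{Eq:Jac} holds if and only if each $\widehat T_k$ is rewritten to zero by \eqref{Eq:rew} with $E$ set to zero.

Also, $\theta$ may be homogeneous of any degree. So Theorem~\ref{Thm:1} supplies the non-quadratic analogues of mixed double Poisson algebras asked for in \cite[Problem~3]{F25}.
\end{rem}

\section{Localisation}\label{S:Loc}

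Mixed double Poisson algebra structures extend to noncommutative Laurent polynomials \cite[\S5]{F25}. We can now treat all modified double Poisson brackets, and invert arbitrary elements.

\begin{cor}
Let $A_\Sigma$ be obtained from the free algebra $A$ by adjoining inverses to the elements of a subset $\Sigma$. Every modified double Poisson bracket on $A$ extends uniquely to one on $A_\Sigma$.
\end{cor}
\begin{proof}
Write $B=P+G_\theta$ as above. Derivations from $A$ to $A_\Sigma$-bimodules extend uniquely to $A_\Sigma$, and $P$ extends by \cite[Prop.~2.5.3]{VdB}. So $B$ extends uniquely as a biderivation, and the extension satisfies \eqref{Eq:Skew}. By Proposition~\ref{Pr:Jac}, $\DJac_P$ is a sum of triple brackets
\[
[E|aE|X]+[aE|X|E]+[X|E|aE].
\]
This remains true on $A_\Sigma$, since a triple bracket there is determined by its values on $A$. We have $\mult[\delta_1|\delta_2|\delta_3](f,g,c)=\delta_3(c)'\,\delta_1\ev f\,\delta_2\ev g\,\delta_3(c)''$, where $\delta\ev f=\delta(f)''\delta(f)'$. This vanishes if $\delta_1$ or $\delta_2$ lies in $AE$. So \eqref{Eq:VdB} gives \eqref{Eq:Jac}.
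\end{proof}

\section{Comparison with quasi-Poisson brackets}\label{S:Low}

\subsection{Degree at most two}\label{ss:quad}

The following proposition is the core of Theorem~\ref{Thm:2}. We perturb $P$ by terms $\tr(EY)$, and show that the perturbations which preserve \eqref{Eq:Jac} form a finite scheme. The elements $X$ of Proposition~\ref{Pr:Jac}(4) define vector fields on this scheme, and these must vanish at its points.

\begin{prop}\label{Pr:rigid}
If a double bracket $P$ of degree at most $2$ satisfies \eqref{Eq:Jac}, then $\DJac_P\in\K\Omega$.
\end{prop}
\begin{proof}
Let $F\subset D_1$ be the finite-dimensional space of normal elements of degree at most $1$. The elements of $D_1$ of degree at most $1$ form the space $F\oplus\K E$. Let $R$ be the ring of polynomial functions on $F$. For $Y\in F$, put
\[
P_Y=P+\tr(EY),\qquad \dd_Y=\dd_{P_Y},\qquad Q(Y)=\DJac_{P_Y}=\tfrac12\{P_Y,P_Y\}_S .
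\]
Since $P_Y$ has degree at most $2$, $Q(Y)$ has degree at most $3$. Let $\pi$ be a degree-preserving projection of $D_{\natural,3}$ with kernel $\tr(I^2)\cap D_{\natural,3}$. We can write
\begin{equation}\label{Eq:Q}
Q(Y)=\pi Q(Y)+\sum_{a\in\{1,v_1,\dots,v_d\}}\tr\big(EaEX_a(Y)\big),
\end{equation}
where $X_a(Y)\in D_1$ depends polynomially on $Y$ and has degree at most $1-|a|$. Let $J\subset R$ be the ideal generated by the coordinates of $\pi Q$. By Proposition~\ref{Pr:Jac}, all elements of $J$ vanish at $Y=0$.

\smallskip
\emph{Step 1: $R/J$ is finite-dimensional.} The part of $\pi Q(Y)$ that is quadratic in $Y$ is $\pi\DJac_{\tr(EY)}$. Suppose that it vanishes at some $Y\in F$. By Proposition~\ref{Pr:Jac} and \eqref{Eq:mG}, the bracket $\{f,c\}=[Y\ev f,c]$ then satisfies \eqref{Eq:Jac}. Here $\{\{f,g\},c\}=0$, because $\{f,g\}$ is a commutator. So $[Y\ev f,Y\ev g]$ is central in $A$. It has no constant term, hence it is zero, and Lemma~\ref{Lem:two} gives $Y^2\in I$.

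Suppose that $Y\ne0$, and let $Z$ be its component of top degree. Then $0\ne Z^2\in I$, so $Z^2$ is not normal. Therefore $Z$ has degree $1$, and the non-normal words of $Z^2$ have the form $\partial_iv_1\partial_1v_j$. Rewriting such a word produces the normal word $\partial_i\partial_1v_1v_j$. No other word produces it, and no word of $Z^2$ begins with two letters $\partial$. So $Z^2\notin I$, a contradiction.

Thus the quadratic parts of the generators of $J$ have no common zero other than $0$. By the Nullstellensatz, they generate an ideal containing all monomials of large degree. Each such monomial is congruent modulo $J$ to a polynomial of smaller degree, which proves the claim.

\smallskip
\emph{Step 2: modulo $J$, each $\dd_YX_a(Y)$ lies in $(R/J)\otimes I$.} By (V2), $\{P_Y,Q(Y)\}_S=0$. Apply (V3) to \eqref{Eq:Q}. In $(R/J)\otimes D_{\natural,4}$ we get
\[
\sum_a\tr\big(EaE\,\dd_YX_a(Y)\big)=\sum_a\tr\big(E\,(\dd_Ya)\,EX_a(Y)\big).
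\]
Expand both sides in a basis of $R/J$ and apply Lemma~\ref{Lem:I}(3).

\smallskip
\emph{Step 3: $X_a(0)\in\K E$.} Fix $a$, and let $X(Y)$ be the component of $X_a(Y)\in F\oplus\K E$ in $F$. Let $\xi$ be the derivation of $R$ given by the vector field $Y\mapsto X(Y)$. Since $\tr(E^2)=0$,
\[
(\xi Q)(Y)=\big\{P_Y,\tr(EX_a(Y))\big\}_S=-\tr\big(E\,\dd_YX_a(Y)\big).
\]
By Step 2, this lies in $(R/J)\otimes\tr(I^2)$ modulo $J$. So the coordinates of $\xi(\pi Q)=\pi(\xi Q)$ belong to $J$, that is, $\xi(J)\subset J$.

We finish with a classical argument, cf.\ \cite{Sei}. The map
\[
R\to\K[[t]],\qquad\varphi\mapsto\sum_{n\ge0}(\xi^n\varphi)(0)\,\frac{t^n}{n!},
\]
is an algebra homomorphism which vanishes on $J$. By Step 1 its image is a finite-dimensional domain, hence equal to $\K$. So $(\xi\varphi)(0)=0$ for all $\varphi$, which means that $X(0)=0$.

\smallskip
Each $X_{v_i}(0)$ has degree $0$ and lies in $\K E$, so it vanishes. Hence \eqref{Eq:Q} gives $Q(0)\in\K\tr(E^3)=\K\Omega$.
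\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:2}(1)]
Sufficiency follows from \eqref{Eq:mG} and \eqref{Eq:VdB}, since $\mult\Omega=0$. Conversely, let $B$ be a modified double Poisson bracket of degree at most $2$, and take $\theta$ from Proposition~\ref{Pr:skew}. The map $\theta\mapsto G_\theta+G_\theta^\op$ is homogeneous and raises degrees by one, so we may discard the components of $\theta$ of degree greater than $1$. Proposition~\ref{Pr:rigid} then applies to $P=B-G_\theta$.

For uniqueness, suppose that $\theta$ has degree at most $1$ and that $G_\theta$ is a double bracket. By Lemma~\ref{Lem:I}(2), $G_\theta\in\tr(I^2)$. For degree reasons, $G_\theta\in\K\tr(E^2)=0$. As $\Delta_{v_1}$ is injective, $\theta=0$.
\end{proof}

\subsection{A cubic example}

Write $x=v_1$ and $y=v_2$. Let $P_0$ be the double bracket with
\[
P_0(x,x)=x^2\otimes x-x\otimes x^2,\qquad P_0(x,y)=-x\otimes xy,\qquad P_0(y,x)=xy\otimes x,
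\]
and all other values on generators zero. Put $Y=\partial_2xy$ and $P=P_0+\tr(EY)$. Then $P$ is homogeneous of degree $3$, and
\begin{equation}\label{Eq:cubic}
P(x,x)=x^2\otimes x-x\otimes x^2,\qquad P(x,y)=xy\otimes x-x\otimes xy-xyx\otimes1 .
\end{equation}

\begin{prop}\label{Pr:cubic}
The double bracket $P$ is a modified double Poisson bracket. No double bracket $P'$ on $A$ with $\DJac_{P'}\in\K\Omega$ has the same associated bracket.
\end{prop}
\begin{proof}
We first work in the algebra where $x$ and $y$ are inverted. On the span of the generators $x^{-1},y,v_3,\dots,v_d$, we have $P_0(a,b)=1\otimes(a\bullet b)-(b\bullet a)\otimes1$. Here $x^{-1}\bullet x^{-1}=x^{-1}$ and $x^{-1}\bullet y=y$, and the other products of generators are zero. The product $\bullet$ is associative, so \eqref{Eq:cyc} shows that $P_0$ is double Poisson (cf.\ \cite[Ex.~2.3.3]{VdB} for one variable). For $f\in A$, with $p=\nabla_1f$ and $q=\nabla_2f$, its associated bracket satisfies
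\[
\{f,x\}_0=x^2px-xpx^2+xyqx,\qquad\{f,y\}_0=-xpxy .
\]
For $g=y^{-1}xy$, it follows that $\{f,g\}_0=gqxy=gY\ev f$. Let $\sigma$ be the automorphism $c\mapsto gcg^{-1}$. Since $\{-,c\}_0$ vanishes on commutators,
\[
\sigma^{-1}\{\sigma f,\sigma c\}_0=g^{-1}\{f,gcg^{-1}\}_0\,g=\{f,c\}_0+[Y\ev f,c]=\mult P(f,c)
\]
for $f,c\in A$. Hence $P$ satisfies \eqref{Eq:Jac}.

Suppose now that $P'$ exists. By Lemmas~\ref{Lem:one} and~\ref{Lem:I}(2), $P'-P\in\tr(I^2)$. So $P'$ is the sum of $P-\tr(zE^2)$, for some $z=\sum_i\alpha_iv_i$, and of terms of degree at least $4$. Since $\Omega$ is homogeneous of degree $3$, the component of $\DJac_{P'}$ of degree $5$ vanishes. That is, $P-\tr(zE^2)$ is double Poisson. Both $P$ and $\tr(xE^2)$ preserve the number of letters different from $x$, while $\tr(v_iE^2)$ increases it for $i\ge2$. So $P-\alpha_1\tr(xE^2)$ is double Poisson too.

Identify $\K[x]^{\otimes n}$ with $\K[t_1,\dots,t_n]$. The value of the last bracket at $(x,x)$ is $(t_1-t_2)h(t_1,t_2)$, where $h=t_1t_2+\alpha_1(t_1-t_2)^2$. By \eqref{Eq:cyc}, its double Jacobiator at $(x,x,x)$ is the cyclic sum of $h(t_1,t_2)h(t_1,t_3)(t_2-t_3)$. The coefficient of $t_1^4t_2$ in this sum is $\alpha_1^2$. So $\alpha_1=0$, and $P$ itself is double Poisson.

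However, by \eqref{Eq:cubic}, the monomial $x^2yx\otimes x\otimes1$ has coefficient $1$ in $(P_x\otimes\id)P(x,y)$. In the other two terms of $\DJac_P(x,x,y)$, written as in \eqref{Eq:DJac}, no first tensor factor begins with $x^2y$. So $\DJac_P\ne0$, a contradiction.
\end{proof}

\subsection{Open problems}

\begin{prob}
Does the converse in Theorem~\ref{Thm:1} hold for group algebras of free groups? For which other smooth algebras does it hold?
\end{prob}

\begin{prob}
The associated bracket in Proposition~\ref{Pr:cubic} comes from a double Poisson bracket once $x$ and $y$ are inverted. Does the associated bracket of every modified double Poisson bracket on a free algebra come from a double bracket with Jacobiator in $\K\Omega$ on some nonzero localisation?
\end{prob}

\appendix

\section{Classification results}

\subsection{Torus-invariant brackets}

Let $H=\{1,\bar1,\dots,d,\bar d\}$. Put $e_i=\partial_iv_i$ and $e_{\bar\imath}=-v_i\partial_i$, so that $E=\sum_{h\in H}e_h$. A skew-symmetric matrix $r=(r_{hk})_{h,k\in H}$ defines a double bracket $P^r=\sum_{h,k}r_{hk}[e_h|e_k]$. For all $i,j$,
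\begin{equation}\label{Eq:Pr}
P^r(v_i,v_j)=r_{ij}\,v_j\otimes v_i+r_{\bar\imath\bar\jmath}\,v_i\otimes v_j-r_{i\bar\jmath}\,1\otimes v_iv_j-r_{\bar\imath j}\,v_jv_i\otimes1 .
\end{equation}
For a total order $\prec$ on $H$, write $P^\prec$ for the case where $r_{hk}=\frac12$ whenever $h\prec k$. Brackets of this type are familiar from ribbon graphs, surfaces and fusion \cite{FR,MT,F21}; see \cite{F21} also for classification results on quasi-Poisson brackets in two generators. The point here is that there are no others.

\begin{prop}\label{Pr:torus}
The torus-invariant modified double Poisson brackets on $A$ are exactly the biderivations $\nu P^\prec+G_\theta$, where $\nu\in\K$, $\prec$ is a total order on $H$, and $\theta(v_j)=s_j\,v_j\otimes1+t_j\,1\otimes v_j$ with $s_j,t_j\in\K$.
\end{prop}
\begin{proof}
An invariant biderivation is quadratic. By the uniqueness in Theorem~\ref{Thm:2}(1), both $P$ and $\theta$ are invariant, so $\theta$ has the stated form. It remains to find the invariant double brackets $P$ with $\DJac_P=\kappa\Omega$ for some $\kappa\in\K$.

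Let $v\ne w$ be generators. Then $P(v,v)$ is a multiple of $v^2\otimes1-1\otimes v^2$, and $P(v,w)$ is a combination of the six monomials that contain $v$ and $w$ once each. Let $\alpha$ be the coefficient of $vw\otimes1$ in $P(v,w)$. By \eqref{Eq:DJac}, the coefficient of $v^2w\otimes1\otimes1$ in $\DJac_P(v,v,w)$ is $\alpha^2$. This monomial does not occur in $\Omega(v,v,w)$, so $\alpha=0$. Exchanging $v$ and $w$ shows that $1\otimes wv$ does not occur in $P(v,w)$ either. Hence $P=P^r$ for a unique $r$.

Let $(a,b,c)=(v_i,v_j,v_m)$. Put $\chi_h=1$ for unbarred $h$ and $\chi_h=0$ for barred $h$. Expanding with \eqref{Eq:Pr} gives sixteen terms, which group as
\begin{align*}
(P_a\otimes\id)P(b,c)={}&\sum_{h,k,l}\big(\chi_l\,r_{hl}r_{kl}+(1-\chi_k)\,r_{hk}r_{lk}\big)[e_h|e_k|e_l](a,b,c)\\
&+N(a,b,c)-\tau N(b,c,a),
\end{align*}
where $N(a,b,c)=r_{\bar\jmath\bar m}\,u\otimes c-r_{\bar\jmath m}\,cu\otimes1$ with $u=r_{ij}\,b\otimes a-r_{\bar\imath j}\,ba\otimes1$. The terms involving $N$ cancel in \eqref{Eq:cyc}. On generators we are left with
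\[
\DJac_P=\sum_{h,k,l}\gamma_{hkl}[e_h|e_k|e_l],\qquad\gamma_{hkl}=r_{hl}r_{kl}+r_{kh}r_{lh}+r_{lk}r_{hk},
\]
while $\Omega=\sum_{h,k,l}[e_h|e_k|e_l]$. For fixed $(i,j,m)$, the eight nonzero values $[e_h|e_k|e_l](a,b,c)$ are distinct monomials up to sign, with one exception. If $i=j=m$, the triples $(i,i,i)$ and $(\bar\imath,\bar\imath,\bar\imath)$ give $v_i^{\otimes3}$ and $-v_i^{\otimes 3}$, and together they contribute zero to both sums. Hence $\DJac_P=\kappa\Omega$ if and only if $\gamma_{hkl}=\kappa$ whenever $h,k,l$ are not all equal.

The triples with two equal entries give $r_{hl}^2=\kappa$ for $h\ne l$. If $\kappa=0$, then $P=0$. Otherwise write $\kappa=\nu^2/4$, and declare $h\prec l$ if $r_{hl}=\nu/2$. For distinct $h,k,l$, we have $\gamma_{hkl}=\kappa$ if $\prec$ is transitive on $\{h,k,l\}$, and $\gamma_{hkl}=-3\kappa$ if it is cyclic. So the remaining conditions say exactly that $\prec$ is a total order.
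\end{proof}

\begin{cor}\label{Cor:orders}
The torus-invariant modified double Poisson brackets with $B(v_j,v_j)=0$ for all $j$ are the scalar multiples of
\begin{align*}
B^\prec(v_i,v_j)={}&(r_{ij}+r_{j\bar\jmath})\,v_j\otimes v_i+(r_{\bar\imath\bar\jmath}+r_{\bar\jmath j})\,v_i\otimes v_j\\
&-(r_{i\bar\jmath}+r_{\bar\jmath j})\,1\otimes v_iv_j-(r_{\bar\imath j}+r_{j\bar\jmath})\,v_jv_i\otimes1,
\end{align*}
where $r$ is the matrix of a total order $\prec$ on $H$. These brackets are nonzero, and two of them are proportional if and only if the orders are equal or opposite.
\end{cor}
\begin{proof}
In Proposition~\ref{Pr:torus}, we have $B(v_j,v_j)=0$ if and only if $s_j=t_j=\nu r_{\bar\jmath j}$. This gives the formula. The last claim follows from the uniqueness in Theorem~\ref{Thm:2}(1).
\end{proof}

\begin{rem}\label{Rem:12}
The bracket $B^\prec$ satisfies \eqref{Eq:F1} with $\lambda_j=2r_{\bar\jmath j}=\pm1$. Let $d=2$ and $(v,w)=(v_1,v_2)$, and normalise the order by $\bar1\prec1$. Eight of the twelve orders give the brackets of \cite[\S A.1]{F25}. The other four give:
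\[
\begin{array}{c|c|c}
\text{order}&B(v,w)&B(w,v)\\ \hline
\bar1\prec1\prec\bar2\prec2&v\otimes w-1\otimes vw&vw\otimes1-v\otimes w\\
\bar1\prec1\prec2\prec\bar2&w\otimes v-wv\otimes1&vw\otimes1-v\otimes w\\
\bar2\prec2\prec\bar1\prec1&wv\otimes1-w\otimes v&w\otimes v-1\otimes wv\\
2\prec\bar2\prec\bar1\prec1&1\otimes vw-v\otimes w&w\otimes v-1\otimes wv
\end{array}
\]
This agrees with the description of Arthamonov's conjectural list in \cite[\S A.1]{F25}: twelve invariant brackets, eight of which are mixed double Poisson. That list is not reproduced there, so we have not compared the last four entries with it. Some normalisation, such as $B(v_j,v_j)=0$, is needed to obtain a finite list, because $G_\theta$ can always be added.
\end{rem}

\subsection{Weights of mixed double Poisson algebras}

The next statement was obtained in \cite[Appendix~A]{F25} for a particular quadratic ansatz with vanishing self-brackets. Here $B$ is arbitrary.

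\begin{prop}\label{Pr:weights}
A biderivation of $A$ satisfying \eqref{Eq:F1} and \eqref{Eq:F2} exists if and only if $\lambda_1^2=\dots=\lambda_d^2$.
\end{prop}
\begin{proof}
Existence follows from the examples in \cite[\S6.1]{F25}, after rescaling, permuting generators, and restricting to a subset of the generators if needed.

Conversely, let $B$ satisfy \eqref{Eq:F1} and \eqref{Eq:F2}. Take the data \eqref{Eq:Fdata} and put $P=B-G_\theta$. For a generator $a=v_i$, write $\mu_a=\lambda_i/2$. For generators $a,b,c$ we have
\begin{align*}
(B_a\diamond\theta)(c)&=\mu_c\,B(a,c)\otimes1-(\id\otimes\theta)B(a,c),\\
(\theta\diamond B_b)(c)&=(\theta\otimes\id)B(b,c)-\mu_c\,1\otimes B(b,c),\\
(\theta\diamond\theta)(c)&=\mu_c^2\,(c\otimes1\otimes1-1\otimes1\otimes c),\\
B(\theta(b),c)_L&=\mu_b\,B(b,c)'\otimes1\otimes B(b,c)''.
\end{align*}
Put $\phi_{ac}(f)=\theta(f)-\mu_a\,1\otimes f-\mu_c\,f\otimes1$ for $f\in A$. Comparing \eqref{Eq:J} with \eqref{Eq:shift} gives
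\begin{equation}\label{Eq:lin}
\DJac_P(a,b,c)=\Delta_b^{23}(\id\otimes\phi_{ac})B(a,c)-\Delta_a^{12}(\phi_{cb}\otimes\id)B(b,c)+\mu_c^2\,\Omega(a,b,c).
\end{equation}

Let $v\ne w$ be generators. Let $\beta$ be the coefficient of $w\otimes v$ in $B(v,w)$, and let $\beta'$ be the coefficient of $v\otimes w$ in $B(w,v)$. By \eqref{Eq:F1}, $\beta+\beta'=-(\mu_v+\mu_w)$. The maps $\phi_{ac}$ preserve the multidegree, and $\phi_{ac}(a)=(\mu_a-\mu_c)\,a\otimes1$. By \eqref{Eq:lin}, the coefficient of $w\otimes v\otimes v$ in $\DJac_P(v,v,w)$ is therefore
\[
2\beta(\mu_w-\mu_v)+\mu_w^2,
\]
and the coefficient of $v\otimes v\otimes w$ in $\DJac_P(v,w,v)$ is
\[
\beta'(\mu_v-\mu_w)+\mu_v^2=\beta(\mu_w-\mu_v)+\mu_w^2 .
\]
The two are equal, since $\DJac_P(v,v,w)=\tau\DJac_P(v,w,v)$. So $\beta(\mu_w-\mu_v)=0$, and by symmetry $\beta'(\mu_w-\mu_v)=0$. Adding these equalities gives $\mu_v^2=\mu_w^2$.
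\end{proof}

\end{document}
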